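# A SHORT PROOF OF IDENTIFICATION FOR STOCHASTIC BLOCK MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jochmans (2022) showed that, under a rank condition, the weighted stochastic block model is nonparametrically identified from subgraphs on at most four nodes. This paper gives a short and self-contained proof of that theorem. We write down moment conditions that force $r$ functions of the latent community to have disjoint supports. With $r$ communities each support is a single point, and the parameters can be read off from weighted averages. The proof uses no eigenvalues, matrix inverses, or results on mixture models. A separate argument gives the limit behavior of Jochmans' estimators in closed form.

## 1 Introduction

In the stochastic block model of Holland, Laskey and Leinhardt (1983), the distribution of an edge depends on the unobserved communities of its two endpoints. Allman, Matias and Rhodes (2009, 2011) studied its identification by applying the theorem of Kruskal (1977) to complete subgraphs. Jochmans (2022, Theorem 1) showed that, under a rank condition, stars and paths on at most four nodes suffice. A later version of that paper appeared as Jochmans (2024); our numbering refers to the 2022 version.

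Jochmans' proof has three stages. The number of communities is obtained from Kwon and Mbakop (2021). The three-star is then decomposed into mixture components by a theorem of Bonhomme, Jochmans and Robin (2016a), which rests on whitening and joint diagonalization. Finally, the components are collected in a matrix that is inverted on both sides of the path moments. The middle stage carries the difficulty. Other treatments of it use Kruskal's theorem, simultaneous eigenspaces (Rhodes 2010; Bonhomme, Jochmans and Robin 2016b), or tensor products of Hilbert spaces (Vandermeulen and Scott 2019).

This paper proves the same theorem without decomposing the mixture. We look for functions of one edge weight that, on average, select one community. They are characterized by an observable orthogonality condition, because $r$ disjoint nonempty subsets of an $r$-point set must be singletons. This observation replaces the second stage and makes the third unnecessary.

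Several ingredients have precedents. The subgraphs and their factorizations are those of Jochmans (2022). Counting components by a rank is standard (Kasahara and Shimotsu 2014; Kwon and Mbakop 2021). Combinations of rooted graphs that act as class indicators are the idempotents of Freedman, Lovász and Schrijver (2007) and Lovász (2006). Bonhomme, Jochmans and Robin (2016a) express component means as weighted averages, with weights built from eigenvectors. Our orthogonality condition is related to the classical study of quadratic forms that vanish at the components of a tensor; see Khouja, Mattei and Mourrain (2022). Our contribution is to combine that condition with a count of supports, which yields the whole theorem directly.

Section 2.1 contains the complete proof. Section 2.2 extends it to larger subgraphs, and Section 3 treats estimation.

## 2 Stochastic block model

The communities $Z_1,Z_2,\ldots$ of the nodes are independent, with $\mathbb P(Z_i=z)=p_z>0$ for $z=1,\ldots,r$. Given all communities, the real edge weights $X_{i,j}=X_{j,i}$, $i<j$, are independent, and $X_{i,j}$ has distribution function $F_{Z_i,Z_j}$, where $F_{z,z'}=F_{z',z}$. Write $\boldsymbol p=(p_1,\ldots,p_r)'$ and
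$$
F_z:=\sum_{z'}p_{z'}F_{z,z'},\qquad \varphi_{z,z'}:=\int\varphi\,dF_{z,z'}.
$$
Thus $F_z$ is the distribution of $X_{i,j}$ given $Z_i=z$. All functions are Borel measurable.

### 2.1 Multilinear restrictions

**Assumption 1.** *$F_1,\ldots,F_r$ are linearly independent.*

A quantity is *recoverable* from given distributions if one rule, using only those distributions, returns it in every model that satisfies Assumption 1.

**Theorem 1** (Jochmans 2022). *Let Assumption 1 hold.*

*(i) The number $r$ is recoverable from the distribution of the two-star $(X_{1,2},X_{1,3})$.*

*(ii) Up to one common relabeling of the communities, $\boldsymbol p$ and all expectations $\varphi_{z,z'}$ are recoverable from the distributions of the three-star $(X_{1,2},X_{1,3},X_{1,4})$ and the path $(X_{1,2},X_{1,3},X_{3,4})$.*

*Proof.* For bounded $f$ let $\bar f(z):=\int f\,dF_z$. Every vector in $\mathbb R^r$ is of the form $\bar f$. Indeed, these vectors form a subspace, and any $c$ orthogonal to it satisfies $\sum_z c_zF_z(x)=0$ for all $x$, as is seen by taking $f=1_{(-\infty,x]}$. Assumption 1 then gives $c=0$.

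The edges of the star are independent given $Z_1$, and those of the path are independent given $(Z_1,Z_3)$. So, for bounded $f,g,h$ and integrable $\varphi(X_{1,3})$,
$$
\mathbb E\big(f(X_{1,2})\,g(X_{1,3})\,h(X_{1,4})\big)=\sum_z p_z\,\bar f(z)\,\bar g(z)\,\bar h(z), \tag{1}
$$
$$
\mathbb E\big(f(X_{1,2})\,\varphi(X_{1,3})\,g(X_{3,4})\big)=\sum_{z,z'}p_z\bar f(z)\;\varphi_{z,z'}\;p_{z'}\bar g(z'). \tag{2}
$$

(i) With $h=1$, the right side of (1) is an inner product of $\bar f$ and $\bar g$, which range over all of $\mathbb R^r$. Hence $r$ is the largest number of bounded functions that are orthonormal for the observable form $\mathbb E(f(X_{1,2})\,g(X_{1,3}))$.

(ii) The three-star contains a two-star, so $r$ is known. Consider the following observable conditions on bounded functions $w_1,\ldots,w_r$:
$$
\mathbb E\big(w_a(X_{1,2})\big)=1,\qquad
\mathbb E\big(w_a(X_{1,2})\,w_b(X_{1,3})\,1\{X_{1,4}\le x\}\big)=0, \tag{3}
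$$
for all $a$, all $b\ne a$, and all $x$. By (1), they read
$$
\sum_z p_z\bar w_a(z)=1,\qquad \sum_z p_z\,\bar w_a(z)\,\bar w_b(z)\,F_z=0 .
$$
By Assumption 1, the second equation says exactly that $\bar w_a$ and $\bar w_b$ have disjoint supports. By the first, no support is empty. But $r$ disjoint nonempty subsets of $\{1,\ldots,r\}$ are singletons. So (3) holds if and only if, after relabeling the communities,
$$
\bar w_a(z)=1\{z=a\}/p_a\qquad\text{for all } a,z .
$$
Such functions exist, because every vector is an $\bar f$. Take any solution of (3). Substituting it into (1) and (2) gives
$$
p_a=\frac1{\mathbb E\big(w_a(X_{1,2})\,w_a(X_{1,3})\big)},\qquad
\varphi_{a,b}=\mathbb E\big(w_a(X_{1,2})\,\varphi(X_{1,3})\,w_b(X_{3,4})\big). \tag{4}
$$
The labeling is fixed by the $w_a$ and so is the same for all $\varphi$. Taking $\varphi=1_{(-\infty,x]}$ recovers $F_{a,b}$. This also determines any $\varphi_{a,b}$ that exists when $\varphi$ is not integrable for some other pair of communities. ∎

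As $r$, $\boldsymbol p$ and the $F_{a,b}$ make up the model, we have also obtained the following.

**Proposition 1.** *Under Assumption 1 the model is identified up to the labels of the communities.*

To illustrate, take binary edges and two communities, with $d_z:=\mathbb P(X_{i,j}=1\mid Z_i=z)$ and $d_1\neq d_2$. On $\{0,1\}$ the solution of (3) is, up to order,
$$
w_1(x)=\frac{x-d_2}{p_1(d_1-d_2)},\qquad w_2(x)=\frac{x-d_1}{p_2(d_2-d_1)}.
$$

### 2.2 A generalization

The outer edges in the proof serve only as measurements of the community of the node they are attached to. Any rooted subgraph can play that role. Let $T$ be a finite graph with a root, and let $F_z^T$ be the joint distribution function of the weights on a copy of $T$ whose root is in community $z$.

**Assumption 1′.** *For some $T$, the functions $F^T_1,\ldots,F^T_r$ are linearly independent.*

**Proposition 1′.** *Under Assumption 1′ the model is identified up to the labels of the communities.*

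*Proof.* Linear independence persists when $T$ is enlarged, so two competing models can be compared using a common $T$. Replace the three-star by three copies of $T$ that share only their root. Replace the path by two disjoint copies whose roots are joined by an edge. Given the communities of the roots, these pieces are independent. Thus (1) and (2) hold with $f,g,h$ functions of the weights on a copy of $T$, and with $F_z^T$ in place of $F_z$. The proof of Theorem 1 now applies unchanged, with $x$ a vector. ∎

Taking $T$ to be a tree covers Proposition 1′ of Jochmans (2022).

Assumption 1′ holds as soon as $F_1,\ldots,F_r$ are distinct. To see this, let $T$ be a star with $r-1$ leaves and fix $z$. For each $z'\ne z$ choose a bounded $f_{z'}$ with $\bar f_{z'}(z)=1$ and $\bar f_{z'}(z')=0$; an affine function of an indicator will do. Apply one of these functions to each edge and multiply. The product has mean one under $F_z^T$ and mean zero under every other $F_{z'}^T$, which gives linear independence. For binary edges this is the case of distinct expected degrees, which Gunderson, Bravo-Hermsdorff and Orbanz (2023) treat by matrix pencils.

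## 3 Nonparametric estimation

Jochmans (2022, Theorems 2 and 3) also gives limit theory for estimators computed from one network on $n$ nodes, with $r$ known. Conditioning on the communities gives a short derivation and a sharper conclusion. Theorem 1 does not depend on this section.

### 3.1 Estimators and regularity conditions

Fix functions $\alpha_1,\ldots,\alpha_l$, and let $G$ be the $l\times r$ matrix with entries $G_{k,z}=\int\alpha_k\,dF_z$.

**Assumption 2.** *$G$ has rank $r$, and $\varphi(X_{1,2})$ and all $\alpha_k(X_{1,2})$ have finite variance.*

Define the following averages over ordered tuples of distinct nodes:
$$
\begin{aligned}
\hat a_k&:=\operatorname{avg}\ \alpha_k(X_{i_1,i_2}),\\
(\hat A_0)_{j,m}&:=\operatorname{avg}\ \alpha_j(X_{i_1,i_2})\,\alpha_m(X_{i_1,i_3}),\\
(\hat A_k)_{j,m}&:=\operatorname{avg}\ \alpha_j(X_{i_1,i_2})\,\alpha_k(X_{i_1,i_3})\,\alpha_m(X_{i_1,i_4}),\\
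(\hat M_\varphi)_{j,m}&:=\operatorname{avg}\ \alpha_j(X_{i_1,i_2})\,\varphi(X_{i_2,i_3})\,\alpha_m(X_{i_3,i_4}).
\end{aligned}
$$
Let $\hat V:=\hat L^{-1/2}\hat U'$, where the diagonal matrix $\hat L$ holds the $r$ largest eigenvalues of $\hat A_0$ and $\hat U$ holds corresponding orthonormal eigenvectors. Then $\hat V\hat A_0\hat V'=I_r$. Put $\hat N_k:=\hat V\hat A_k\hat V'$.

Let $\hat Q$ be an orthogonal matrix that minimizes the sum of squares of the off-diagonal entries of $Q'\hat N_1Q,\ldots,Q'\hat N_lQ$. Set $\hat G_{k,z}:=(\hat Q'\hat N_k\hat Q)_{z,z}$ and $\hat G^*:=(\hat G'\hat G)^{-1}\hat G'$. Jochmans' estimators are
$$
\hat{\boldsymbol p}:=\hat G^*\hat a,\qquad
\hat\varphi_{z,z'}:=\frac{(\hat G^*\hat M_\varphi\hat G^{*\prime})_{z,z'}}{(\hat G^*\hat M_1\hat G^{*\prime})_{z,z'}},
$$
where $\hat M_1$ corresponds to $\varphi=1$.

### 3.2 Limit behavior

Let $\tilde p_z:=n^{-1}\sum_i1\{Z_i=z\}$ be the realized community shares.

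**Theorem 2.** *Under Assumptions 1 and 2, after a relabeling of the estimated communities,*
$$
\hat{\boldsymbol p}=\tilde{\boldsymbol p}+O_p(n^{-1}),\qquad \hat\varphi_{z,z'}=\varphi_{z,z'}+O_p(n^{-1}).
$$
*In particular, $\sqrt n(\hat{\boldsymbol p}-\boldsymbol p)\rightsquigarrow N(0,\operatorname{diag}(\boldsymbol p)-\boldsymbol p\boldsymbol p')$ and $\sqrt n(\hat\varphi_{z,z'}-\varphi_{z,z'})\to0$ in probability.*

*Proof.* Write $\approx$ for equality up to $O_p(n^{-1})$. Let $\tilde G$ be the matrix $G$ of the model with shares $\tilde{\boldsymbol p}$ and the same $F_{z,z'}$. Let $\tilde P:=\operatorname{diag}(\tilde{\boldsymbol p})$ and $\Phi:=(\varphi_{z,z'})$, and let $\tilde D_k$ be the diagonal matrix that holds row $k$ of $\tilde G$. By the law of large numbers, $\tilde{\boldsymbol p}\to\boldsymbol p$ and $\tilde G\to G$ in probability.

*The averages.* Condition on $Z_1,\ldots,Z_n$. Each summand is a product of independent factors, so its second moment is bounded uniformly in the communities. Two summands are independent unless they share an edge, which happens for a fraction $O(n^{-2})$ of the pairs. Each average therefore has conditional variance $O(n^{-2})$.

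The conditional mean of a summand is a bounded function of the communities of its nodes. Averaging this function over all tuples, with repeated nodes allowed, changes the conditional mean of the average by $O(n^{-1})$. It also produces the population moment of the model with shares $\tilde{\boldsymbol p}$. Chebyshev's inequality and the factorizations (1) and (2), which hold for integrable factors, give
$$
\hat a\approx\tilde G\tilde{\boldsymbol p},\qquad
\hat A_0\approx\tilde G\tilde P\tilde G',\qquad
\hat A_k\approx\tilde G\tilde P\tilde D_k\tilde G',\qquad
\hat M_\varphi\approx\tilde G\tilde P\Phi\tilde P\tilde G'. \tag{5}
$$

*The diagonalization.* The limit of $\hat A_0$ is positive semidefinite of rank $r$, so $\hat V=O_p(1)$. By (5), the square matrix $W:=\hat V\tilde G\tilde P^{1/2}$ satisfies $WW'\approx I_r$ and $\hat N_k\approx W\tilde D_kW'$. Replacing the singular values of $W$ by ones gives an orthogonal matrix $\Omega\approx W$, and so $\Omega'\hat N_k\Omega\approx\tilde D_k$.

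The criterion is thus $O_p(n^{-2})$ at $\Omega$, and it is no larger at $\hat Q$. Hence $\hat Q'\hat N_k\hat Q\approx\hat D_k$, the diagonal matrix that holds row $k$ of $\hat G$. With $R:=\Omega'\hat Q$ this gives $\tilde D_kR\approx R\hat D_k$, that is,
$$
R_{z,z'}\,(\tilde G_{k,z}-\hat G_{k,z'})\approx0\qquad\text{for all }k,z,z'.
$$
Each row of the orthogonal matrix $R$ has an entry of absolute value at least $r^{-1/2}$. So each column of $\tilde G$ lies within $O_p(n^{-1})$ of a column of $\hat G$. The columns of $\tilde G$ have distinct limits, so this matching is one-to-one with probability tending to one. After relabeling, $\hat G\approx\tilde G$.

*The estimators.* As $G$ has full column rank, $\hat G^*=O_p(1)$ and $\hat G^*\tilde G\approx I_r$. By (5), $\hat{\boldsymbol p}\approx\tilde{\boldsymbol p}$ and $\hat G^*\hat M_\varphi\hat G^{*\prime}\approx\tilde P\Phi\tilde P$. The same holds for $\varphi=1$, and the factor $\tilde p_z\tilde p_{z'}$, which has a positive limit, cancels in the ratio. The central limit theorem for $\tilde{\boldsymbol p}$ completes the proof. ∎

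The normal limits in Theorems 2 and 3 of Jochmans (2022) therefore hold without the assumption of simple eigenvalues made there. Their variances are $\operatorname{diag}(\boldsymbol p)-\boldsymbol p\boldsymbol p'$ and zero. We obtain these values directly and have not simplified the influence-function formulas of that paper term by term.

The second limit is degenerate because the term of order $n^{-1/2}$ in the subgraph averages reflects only the realized shares, on which $\varphi_{z,z'}$ does not depend. Bickel, Choi, Chang and Zhang (2013) found the same two rates for likelihood estimators in the dense binary model. For $n=100$ and $p_1=0.3$, Theorem 2 gives $\hat p_1$ an asymptotic standard deviation of $0.046$. The simulations in Jochmans (2022, Table 1) report $0.043$ to $0.044$.

## References

Allman, E. S., C. Matias, and J. A. Rhodes (2009). Identifiability of parameters in latent structure models with many observed variables. *Annals of Statistics* 37, 3099–3132.

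Allman, E. S., C. Matias, and J. A. Rhodes (2011). Parameter identifiability in a class of random graph mixture models. *Journal of Statistical Planning and Inference* 141, 1719–1736.

Bickel, P. J., D. Choi, X. Chang, and H. Zhang (2013). Asymptotic normality of maximum likelihood and its variational approximation for stochastic blockmodels. *Annals of Statistics* 41, 1922–1943.

Bonhomme, S., K. Jochmans, and J.-M. Robin (2016a). Nonparametric estimation of finite mixtures from repeated measurements. *Journal of the Royal Statistical Society, Series B* 78, 211–229.

Bonhomme, S., K. Jochmans, and J.-M. Robin (2016b). Estimating multivariate latent-structure models. *Annals of Statistics* 44, 540–563.

Freedman, M., L. Lovász, and A. Schrijver (2007). Reflection positivity, rank connectivity, and homomorphism of graphs. *Journal of the American Mathematical Society* 20, 37–51.

Gunderson, L. M., G. Bravo-Hermsdorff, and P. Orbanz (2023). The graph pencil method: Mapping subgraph densities to stochastic block models. *Advances in Neural Information Processing Systems* 36. arXiv:2402.00188.

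Holland, P., K. Laskey, and S. Leinhardt (1983). Stochastic blockmodels: First steps. *Social Networks* 5, 109–137.

Jochmans, K. (2022). Estimation and inference for stochastic block models. arXiv preprint, January 2022.

Jochmans, K. (2024). Nonparametric identification and estimation of stochastic block models from many small networks. *Journal of Econometrics* 242, 105805.

Kasahara, H. and K. Shimotsu (2014). Nonparametric identification and estimation of the number of components in multivariate mixtures. *Journal of the Royal Statistical Society, Series B* 76, 97–111.

Khouja, R., P.-A. Mattei, and B. Mourrain (2022). Tensor decomposition for learning Gaussian mixtures from moments. *Journal of Symbolic Computation* 113, 193–210.

Kruskal, J. B. (1977). Three-way arrays: Rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics. *Linear Algebra and its Applications* 18, 95–138.

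Kwon, C. and E. Mbakop (2021). Estimation of the number of components of non-parametric multivariate finite mixture models. *Annals of Statistics* 49, 2178–2205.

Lovász, L. (2006). The rank of connection matrices and the dimension of graph algebras. *European Journal of Combinatorics* 27, 962–970.

Rhodes, J. A. (2010). A concise proof of Kruskal's theorem on tensor decomposition. *Linear Algebra and its Applications* 432, 1818–1824.

Vandermeulen, R. A. and C. D. Scott (2019). An operator theoretic approach to nonparametric mixture models. *Annals of Statistics* 47, 2704–2733.
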